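# How Large Is the Core of a College Admissions Market?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biró, Hassidim, Romm, Shorrer and Sóvágó showed that, when colleges offer state-funded and self-funded seats, a stable allocation can enroll a constant fraction more students than deferred acceptance. Their theorem concerns expectations, a particular distribution of preferences, and colleges of bounded size. Among distributions of short lists that treat colleges symmetrically, we characterize those for which the conclusion holds. It then holds with exponentially high probability, and otherwise all stable allocations enroll the same students. We find the optimal exponential order of their constant, and we characterize the distributions for which the gain survives in colleges of any size. Finally, we allow arbitrary quotas and independent lists in which a funded seat is followed by the same college's self-funded seat with probability at least $\alpha$, and by nothing with probability at least $\beta$. A polynomial-time stable algorithm then turns, in expectation, an $\alpha\beta$ share of the mismatch left by deferred acceptance into additional enrollment. The constant $\alpha\beta$ is optimal.

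## 1 Introduction

A clearinghouse that insists on stability usually has little left to decide. In the classical college admissions model all stable matchings enroll the same students (Roth, 1986), and in large random markets they nearly coincide (Immorlica and Mahdian, 2005; Kojima and Pathak, 2009).

Biró, Hassidim, Romm, Shorrer and Sóvágó (2022, henceforth BHRSS) showed that financial aid changes this. A college can withhold funding from a student who would attend anyway and use it to recruit another. Their main theorem (Theorem 3) considers random markets in which each student orders the funded and self-funded seats of $k$ random colleges uniformly at random. If quotas are bounded and the number of students is proportional to the number of colleges, some stable allocation is larger in expectation, by a factor bounded away from one, than the outcome of student-proposing deferred acceptance (SP-DA).

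In this paper we ask which preferences produce this effect, how large it is, and whether it survives when colleges are large. The last question matters because the proof of BHRSS relies on colleges that hardly anyone applies to, whereas their Hungarian data contain about 48 applicants per program. A randomized version of their opening example suggests the answer.

**Example 1.** College $c$ has one state-funded seat and two self-funded seats. College $d$ has two self-funded seats only. There are two students, and $c$ ranks $r$ above $p$. Both list the funded seat first. Independently, each then lists a self-funded seat at $c$ with probability $\alpha$, nothing with probability $\beta$, and a seat at $d$ otherwise.

SP-DA funds $r$ and refuses funding to $p$, while a self-funded seat at $c$ stays empty. We count this as one unit of *mismatch*. A larger stable allocation exists exactly when $r$ is willing to pay at $c$ and $p$ has no second choice. The largest possible gain in enrollment therefore has expectation $\alpha\beta$.

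Our first two results stay within the regularity conditions of BHRSS. Theorem 1 gives a necessary and sufficient condition on the distribution of lists. If it holds, a linear gain is available with exponentially high probability. If it fails, the set of enrolled students never varies across stable allocations. Theorem 2 finds the best constant in the theorem of BHRSS, up to an absolute factor in the exponent. That constant is exponentially small in the size of colleges, so their distribution gives no useful guarantee for large colleges.

The other two results drop regularity. Theorem 3 shows that two kinds of students are necessary and sufficient for a linear mismatch always to yield a linear gain. Some must begin their lists with both seats of one college, and some must list funded seats only. BHRSS report that such students make up 11.6 and 51.4 percent of Hungarian applicants. Theorem 4 also drops symmetry among colleges and bounds on the length of lists. It shows that Example 1 is the worst case: the expected gain is at least $\alpha\beta$ per unit of mismatch. It also determines, up to a factor depending only on $\alpha$ and $\beta$, how many students excluded by SP-DA a stable allocation can admit.

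Section 2 presents the model. Section 3 bounds the differences between stable allocations and introduces two algorithms. Section 4 contains the large market results, and Section 5 discusses what remains open. All proofs are in the appendix.

### 1.1 Related Literature

Ashlagi, Kanoria and Leshno (2017) and Azevedo and Leshno (2016) give further conditions for a small core in markets without contracts. The large core of markets with financial terms was identified by Hassidim, Romm and Shorrer (2017) and by BHRSS. From BHRSS we take the model, the idea of withholding funding from students who list both terms consecutively, and the method of counting small isolated submarkets. They note that their proof tolerates some changes in the distribution, and they give two cases in which enrollment hardly varies (their Propositions 5 and 6). They do not characterize the distributions or treat unbounded quotas. Abizada (2016), Afacan (2020) and Huang (2026) study other aspects of admissions with financial aid, namely existence, incentives and the quality of cohorts.

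Our algorithms use deferred acceptance with greedy choice in a matroid (Fleiner, 2003). Related choice rules appear in work on transferring unused capacity (Westkamp, 2013) and on overlapping reserves (Sönmez and Yenmez, 2022). Lemma 4 adapts the standard entropy argument for counting trees in graphs (see Kopparty and Rossman, 2011).

## 2 A Model of College Admissions with Financial Terms

We use the model of BHRSS, a case of matching with contracts (Hatfield and Milgrom, 2005). There are $n$ colleges and $m$ students. An *alternative* is a pair $(c,t)$, where $c$ is a college and the term $t$ is $1$ for state funding or $0$ for self funding. It has $q_c^t$ seats. An *allocation* $Y$ gives each student $s$ at most one alternative, $Y(s)$, and respects these quotas. We write $|Y|$ for the number of assigned students.

**Students' preferences.** Each student has a strictly ordered *list* of acceptable alternatives. She *desires* an alternative if she prefers it to her assignment. At college $c$, she is:

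- *$t$-flexible* if she lists both alternatives of $c$, with $(c,t)$ first;
- *$t$-sensitive* if she lists $(c,t)$, and $(c,1-t)$ appears neither before it nor immediately after it;
- *captive* if she lists $(c,0)$ immediately after $(c,1)$.

**Colleges' preferences.** Each college strictly ranks the students and, as in the large markets of BHRSS, finds them all acceptable. It cares first about its *cohort*, the set of students it enrolls. Adding a student, or replacing one by a higher-ranked student, is an improvement whatever the terms. Hence a cohort is better than any other cohort that it *dominates*, in the sense of having at least as many students above every rank. Preferences over ways of funding a given cohort are arbitrary.

**Stability.** A *proposal* of $c$ at $Y$ assigns some students to alternatives of $c$, within quotas, so that each of them is at least as well off as under $Y$. An allocation is *stable* if students receive only listed alternatives and no college has a proposal that it strictly prefers. This restates the definition of BHRSS: the new contracts in a college's best proposal form a blocking set, and a blocking set yields a preferred proposal.

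**Deferred acceptance.** The *related market* treats each alternative as a separate school that uses its college's ranking. Let $X$ be the outcome of SP-DA in that market. It is a stable allocation.

**Comparing stable allocations.** The *gain* of $Y$ is $g(Y)=|Y|-|X|$. Let $N(Y)$ count the *newly assigned* students, who are assigned under $Y$ but not under $X$. Let $g^*$ and $N^*$ be the maxima of $g$ and $N$ over stable allocations.

Relative to $X$, a *funding loser* stays at her college on terms she likes less, and an *upward transfer* moves to a preferred alternative at another college. A student is *displaced* if she is worse off and no longer at the same college. If $Y$ displaces nobody, then $g(Y)=N(Y)$.

## 3 The Set of Stable Allocations

### 3.1 Bounds on Enrollment

The *waitlist* of $c$ consists of the students rejected by $(c,1)$ during SP-DA, in the order of $c$'s ranking. Let $w_c$ be its length, and let $v_c$ be the number of vacant seats of $(c,0)$ under $X$.

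Let $h_c$ be the largest $j$ for which there are $j$ students on this waitlist who are not enrolled at $c$ under $X$, and $j$ seats of $(c,0)$ that are each vacant or held by someone ranked below all these students. Define
$$M=\sum_c\min\{q_c^1,v_c,w_c\},\qquad H=\sum_c\min\{q_c^1,h_c\}.$$
We call $M$ the *mismatch*. Both statistics can be read from one run of SP-DA.

**Proposition 1.**

1. *Suppose there are no $c$ and $t$ such that one student is $t$-flexible at $c$ and another is $t$-sensitive at $c$. Then all stable allocations assign the same students.*
2. *Suppose no student is $0$-flexible at any college. Then every stable allocation $Y$ has $N(Y)\le H$. If $Y$ displaces nobody, then also $N(Y)\le M$.*

### 3.2 Two Stable Algorithms

To choose *greedily* subject to some limits is to scan the applications from the highest-ranked student down, keeping each one that can be added without exceeding a limit.

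**Two-Pass Algorithm.** Run SP-DA and record the numbers $v_c$. Run deferred acceptance again with one change: each $(c,1)$ greedily keeps at most $q_c^1+v_c$ students, of whom at most $q_c^1$ are not captive at $c$. Finally, wherever $(c,1)$ holds more than $q_c^1$ students, move captive students to $(c,0)$ until exactly $q_c^1$ remain. Call the result $Y^{\rm TP}$.

**Pooled Algorithm.** Cut each list into *entries*. Where $(c,0)$ immediately follows $(c,1)$, the two form a *joint* entry. Every other alternative is a *single* entry. Run deferred acceptance with students applying entry by entry. College $c$ greedily keeps at most $q_c^0+q_c^1$ entries, of which at most $q_c^t$ are single entries with term $t$. Two entries of the same student are scanned in a fixed order.

Then give terms to the holders of joint entries in any way that respects quotas. Finally, within each college, let a student move to a vacant seat she prefers, or two students swap terms when both gain, until no such change remains. Call the result $Y^{\rm P}$.

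**Proposition 2.** *Both algorithms run in polynomial time and produce stable allocations. The allocation $Y^{\rm TP}$ displaces nobody, and changing one student's list changes $g(Y^{\rm TP})$ by at most $3$.*

By the inequality of McDiarmid (1989), whenever lists are independent and $x>0$,
$$\Pr\big[g(Y^{\rm TP})\le \mathbb E\,g(Y^{\rm TP})-x\big]\le e^{-2x^2/(9m)}.\tag{1}$$

## 4 Large College Admissions Markets

### 4.1 A Model of Large Markets

Quotas and colleges' preferences are arbitrary and fixed. Students' lists are then drawn independently.

**Modes of randomization.** A *pattern* is a nonempty list in which colleges are replaced by placeholders, such as $(A,1),(B,1),(A,0)$. A *mode* is a distribution over patterns with at most $k$ placeholders. Each student draws a pattern and fills its placeholders with distinct, uniformly random colleges. The *substitutes* mode of BHRSS is uniform over the orderings of all $2k$ alternatives of $k$ placeholders.

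A mode is *mixed* if, for some $t$, its support contains a pattern that is $t$-flexible at some placeholder and a pattern that is $t$-sensitive at some placeholder. A pattern has a *gap* at $A$ if it lists both alternatives of $A$, but not consecutively. One pattern with a gap makes a mode mixed, so the substitutes mode is mixed.

**Regular sequences.** A sequence of markets with a fixed mode and $n\to\infty$ is *regular*, with integer parameters $k,\bar q,\lambda\ge2$, if $1\le q_c^t\le\bar q$ and $n/\lambda\le m\le\lambda n$ throughout.

### 4.2 Stable Allocations in Regular Markets

**Theorem 1.** *Consider any regular sequence.*

1. *If the mode is mixed, there is $\Delta>0$ such that the following holds for large $n$ with probability at least $1-e^{-\Delta n}$. One can find in polynomial time a stable allocation that displaces nobody, has gain at least $\Delta n$, and has at least $\Delta n$ funding losers. If some pattern has a gap, it also has at least $\Delta n$ upward transfers.*
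2. *If the mode is not mixed, then in every realization all stable allocations assign the same students.*

Since $|X|\le\lambda n$, part 1 implies the bounds in Theorem 3 of BHRSS. Being mixed is not the same as being heterogeneous in sensitivity to funding. The single pattern $(A,1),(B,1),(A,0),(B,0)$ gives a mixed mode, although all students make the same tradeoff. A population divided between the pattern $(A,1),(A,0)$ and the pattern $(A,0)$ does not.

We next determine the best constant for the substitutes mode. Put
$$\Lambda=k\lambda+k\bar q\log(\lambda\bar q).$$

**Theorem 2.** *There are absolute constants $K_1,K_2>0$ such that, for all $k,\bar q,\lambda\ge2$ and the substitutes mode:*

1. *Every regular sequence has $g(Y^{\rm TP})\ge e^{-K_1\Lambda}n$ with probability $1-e^{-\Omega(n)}$.*
2. *Some regular sequence has $\limsup_n\mathbb E\,g^*/n\le e^{-K_2\Lambda}$.*

The construction of BHRSS isolates $k+1$ colleges, which contributes a term of order $k^2\lambda$ to the exponent. Part 1 reduces this to $k\lambda$, and part 2 shows that both remaining terms are needed.

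### 4.3 Beyond Regular Markets

We now allow any quotas and any number of students. A positive gain is then not always possible, since SP-DA may already assign everyone. Proposition 1 suggests measuring the gain against $M$.

**Theorem 3.** *Fix a mode in which no pattern is $0$-flexible and some pattern begins with a funded alternative. Let $\alpha$ be the probability that a list begins $(c,1),(c,0)$ for some $c$. Let $\beta$ be the probability that it contains only funded alternatives.*

1. *If $\alpha,\beta>0$, then for all $n\ge k$, all $m$, and all quotas and rankings,*
$$\mathbb E\,g(Y^{\rm TP})\ge\beta m\left(\frac{\alpha^2\,\mathbb EM}{16k^3m}-\frac kn\right)_+^k .$$
*In particular, if $n\to\infty$ and $\mathbb EM=\Omega(m)$, then $g(Y^{\rm TP})=\Omega(m)$ with probability $1-e^{-\Omega(m)}$.*
2. *If $\alpha=0$ or $\beta=0$, there are markets with $n\to\infty$ and $\mathbb EM=\Omega(m)$ in which $\mathbb E\,g^*=o(m)$.*

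The substitutes mode has $\beta=0$. The theorem of BHRSS therefore does not extend to arbitrary quotas and numbers of students, even when the mismatch is linear.

Our last result dispenses with modes. Let $\alpha,\beta>0$ with $\alpha+\beta\le1$. Independent lists are *$(\alpha,\beta)$-heterogeneous* if the following holds for every student. Conditional on any initial segment of her list that ends with a funded alternative $(c,1)$, the next alternative is $(c,0)$ with probability at least $\alpha$, and the list ends with probability at least $\beta$. This implies that nobody is $0$-flexible. The distributions are otherwise arbitrary. They may differ across students, favor some colleges, and depend on the colleges' rankings.

**Theorem 4.** *Consider any market with $(\alpha,\beta)$-heterogeneous lists. Let $g^\circ$ be the largest gain of a stable allocation that displaces nobody.*

1. *We have*
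$$\alpha\beta\,\mathbb EM\le\mathbb E\,g(Y^{\rm TP})\le\mathbb E\,g^\circ\le\mathbb EM .$$
*For all $\alpha,\beta$ there are arbitrarily large such markets with $\mathbb E\,g^*=\alpha\beta\,\mathbb EM=\alpha\beta m/2$.*
2. *If lists also end with conditional probability at least $\beta$ after each self-funded alternative, then*
$$\alpha\beta^2\,\mathbb EH\le\mathbb E\,N(Y^{\rm P})\le\mathbb E\,N^*\le\mathbb EH .$$

By (1), the gain in part 1 is unlikely to fall much more than $\sqrt m$ below its mean. If self-funded seats are ample, so that always $v_c\ge\min\{q_c^1,w_c\}$, then $g^*\le H\le M$. In that case the two-pass algorithm obtains at least an $\alpha\beta$ share of the expected optimal gain over all stable allocations.

## 5 Discussion

The large core found by BHRSS does not depend on small colleges or rare configurations of applicants. Under the assumptions of Theorem 4, two statistics of the SP-DA outcome give the order of the possible changes in enrollment, with constants independent of quotas, rankings and market size.

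We have not determined the order of $\mathbb E\,g^*$ when self-funded seats are scarce and displacement is allowed. Our results place it between $\alpha\beta\,\mathbb EM$ and $\mathbb EH$. We also do not know whether the factor $\beta^2$ in Theorem 4 is necessary. Finally, like the preference flip algorithm of BHRSS, our algorithms take lists as given, although a captive student may benefit from hiding her willingness to pay.

## Appendix A: Proofs

We use the following known facts.

- In the related market, SP-DA finds the stable matching that all students like best (Gale and Shapley, 1962), and no student gains by misreporting her list (Dubins and Freedman, 1981). By the rural hospital theorem, all stable matchings of that market assign the same students and fill the same number of seats of each alternative (Roth, 1986).
- The limits in our algorithms define laminar matroids. Thus an application kept from a set is kept from every subset containing it, and a new application causes at most one rejection. The outcome of deferred acceptance does not depend on the order of applications, and each final choice is the greedy choice from all applications received (Fleiner, 2003).
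- *Greedy dominance:* above every rank, the greedy choice has at least as many applications as any subset that respects the limits (Gale, 1968).
- Suppose a function of $m$ independent variables changes by at most $L$ when one variable changes. Then it falls $x$ or more below its mean with probability at most $e^{-2x^2/(mL^2)}$ (McDiarmid, 1989).

### Proof of Proposition 1

**Lemma 1.** *Let $Y$ be stable, and let $s$ be a student not enrolled at $c$ who desires $(c,t)$. Then $(c,t)$ is full and all its occupants outrank $s$. If an occupant $r$ of $(c,t)$ desires $(c,1-t)$, the same conclusion holds for $(c,1-t)$.*

*Proof.* If the first claim failed, $c$ could give $s$ a vacant seat or the seat of a lower-ranked occupant. If the second failed, $c$ could move $r$ to a seat of $(c,1-t)$ that is vacant or held by someone below $s$, and give $r$'s seat to $s$. Each proposal improves the cohort. ∎

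*Proof of Proposition 1.* Let $X'$ and $Y$ be stable. Among students who are not at the same college in both, call those who prefer $Y$ *risers* and those who prefer $X'$ *fallers*. Let $i_c$ and $o_c$ count the risers enrolled at $c$ under $Y$ and under $X'$, respectively, and put $\delta_c=i_c-o_c$. Then $\sum_c\delta_c$ is the number of students assigned under $Y$ but not under $X'$.

Fix $c$ with $\delta_c>0$. Call a seat of $c$ *free* if under $X'$ it is vacant or held by a faller. Everyone who leaves $c$ is a riser or a faller, so at least $\delta_c$ seats are free.

Suppose a riser enters $(c,t)$. By Lemma 1 for $X'$, this alternative was full of students who outrank her. By Lemma 1 for $Y$, none of them is a faller. So $(c,t)$ has no free seat. It follows that all risers enter $c$ on the same term $t$ and that all free seats belong to $(c,1-t)$. At least $i_c$ occupants of $(c,t)$ give up their seats, and at most $o_c$ of them leave $c$. Hence some student $r$ moves from $(c,t)$ to $(c,1-t)$.

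*Case 1: $r$ is $t$-flexible.* Under $Y$, the fallers from $c$ desire $(c,1-t)$, whose occupant $r$ desires $(c,t)$. By Lemma 1, these fallers rank below all entering risers. Thus every free seat is vacant or held by someone below all entering risers. By Lemma 1 again, under $X'$ an entering riser does not desire $(c,1-t)$, although she desires $(c,t)$. She is therefore $t$-sensitive.

*Case 2: $r$ is $(1-t)$-flexible.* Under $X'$, an entering riser $p$ desires $(c,t)$, whose occupant $r$ desires $(c,1-t)$. By Lemma 1, $(c,1-t)$ is then full of students who outrank $p$. Since it has a free seat, one of them is a faller $f$. Under $Y$, student $f$ desires $(c,1-t)$, but by Lemma 1 she does not desire $(c,t)$. She is therefore $(1-t)$-sensitive.

The hypothesis of part 1 excludes both cases. So every student assigned under $Y$ is assigned under $X'$, and the converse follows by symmetry.

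For part 2, take $X'=X$. In Case 2, SP-DA rejected $r$ from $(c,1-t)$, so $f$ outranks $r$. But under $Y$ student $r$ occupies an alternative that $f$ desires, contradicting Lemma 1. So Case 1 holds, and $t=1$ by hypothesis. The entering risers are on the waitlist of $c$, and together with the free seats they show that $\delta_c\le\min\{q_c^1,h_c\}$. If nobody is displaced, all free seats are vacant, so $\delta_c\le\min\{q_c^1,v_c,w_c\}$. Summing over $c$ completes the proof. ∎

### Proof of Proposition 2

**Lemma 2.** *College $c$ has no strictly preferred proposal at $Y$ if either of the following holds.*

*(I) Whenever a student desires an alternative of $c$, it is full of students who outrank her.*

*(II) For some $t$, nobody desires $(c,1-t)$, and $(c,t)$ is full of students who outrank everyone outside $c$ who desires it.*

*Proof.* Under (I), the students to whom a proposal gives term $t$ can be mapped injectively to weakly higher-ranked occupants of $(c,t)$. So the current cohort dominates the proposed one. If the cohorts coincide, the combined map is a permutation that lowers no rank. It is then the identity, and the proposal changes nothing.

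Under (II), a proposal can give term $1-t$ only to its current holders. Any outsiders therefore receive term $t$, and at least as many higher-ranked occupants of $(c,t)$ leave. So the current cohort dominates. If the cohorts coincide, all occupants of $(c,t)$ keep their seats, and again nothing changes. ∎

**Lemma 3.** *Let $\ell$ be a list of alternatives that all rejected $s$ during SP-DA on the original profile.*

1. *Whether $s$ submits her original list or $\ell$, both passes make only applications that SP-DA made on the original profile. If she submits $\ell$, SP-DA leaves her unassigned and no $v_c$ decreases.*
2. *Suppose that originally $s$ is $i$-th on the waitlist of $c$, that $i\le v_c$, and that at least $i$ applicants to $(c,1)$ who outrank her are captive at $c$. Then, with either list, the second pass never rejects her from $(c,1)$.*

*Proof.* In both passes, each $(c,t)$ keeps its $q_c^t$ best applicants. As long as only original applications have been made, nobody is therefore rejected from her alternative under $X$. So no new application is ever made, and no $v_c$ decreases. If $\ell$ earned $s$ a seat under SP-DA, she would gain by misreporting.

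For part 2, at most $q_c^1+i-1<q_c^1+v_c$ applicants to $(c,1)$ outrank $s$, and at most $q_c^1-1$ of them are not captive. Neither limit can exclude her. ∎

*Proof of Proposition 2.* The running times are clearly polynomial.

*The two-pass algorithm.* By Lemma 3, the second pass leaves everyone at least as well off as under $X$. Suppose $(c,1)$ exceeds its quota. Then $v_c>0$, so $(c,0)$ receives at most $q_c^0-v_c$ applications in either pass and rejects nobody. The excess at $(c,1)$ is at most $v_c$ and at most the number of captive students it holds. The final step is therefore feasible. A moved student drops one place on her list, within the same college. So she is not displaced, and the only alternative she newly desires is $(c,1)$.

A college where nobody is moved satisfies (I). At any other college $c$, nobody desires $(c,0)$, and $(c,1)$ is full. An outsider who desires $(c,1)$ was rejected by it for one of two reasons. Either $q_c^1+v_c$ kept students outrank her, in which case all kept students do. Or $q_c^1$ kept students who are not captive outrank her, in which case these are the final occupants. Thus (II) holds, and $Y^{\rm TP}$ is stable.

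*Changing one list.* Raise one $v_c$ by one in the second pass. This can only enlarge the greedy choice from any given set. As in Lemma 3, the new run makes only old applications, and nobody becomes unassigned. By greedy dominance, $(c,1)$ keeps at most one more student and no other alternative keeps more. So the size of the second pass rises by $0$ or $1$.

Next add a student and let her apply last. Only one student is seeking a seat at any time. Hence the size of either pass, with the $v_c$ held fixed, rises by $0$ or $1$. In the first pass at most one $v_c$ changes, and it falls by one. Altogether, adding a student changes the gain by an amount in $[-2,1]$. Replacing her list therefore changes it by at most $3$.

*The pooled algorithm.* Every alternative that a student weakly prefers to her assignment lies in an entry with which she applied. A proposal of $c$ thus corresponds to a set of applications to $c$ that respects the limits. By greedy dominance, a proposal with a different cohort is worse.

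Consider a proposal with the same cohort that changes some terms. If students move in both directions, two of them would gain by swapping. If they move in one direction only, one of them desires a vacant seat. The last step of the algorithm excludes both possibilities. ∎

### Proof of Theorem 1

The next lemma lets us handle arbitrary rankings.

**Lemma 4.** *Let $T$ be a bipartite tree with $\sigma$ student vertices and $\kappa\ge1$ college vertices. Let $C'$ be a set of $n'$ colleges. For each student vertex $i$ and each $c\in C'$, let $B_i(c)$ be a set of $b\ge1$ students. There are at least*
$$n'\,b^\sigma\,(n'b/m)^{\kappa-1}$$
*maps $\varphi$, from student vertices to students and from college vertices to $C'$, such that $\varphi(i)\in B_i(\varphi(j))$ for every edge $ij$.*

*Proof.* Root $T$ at a college vertex and map the root uniformly into $C'$. Map a student vertex $i$ whose parent went to $c$ uniformly into $B_i(c)$. Map a college vertex whose parent $i$ went to $s$ uniformly into $\{c\in C':s\in B_i(c)\}$.

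By induction, the image of each college vertex is uniform on $C'$, and the image of each edge at $i$ is uniform on the $n'b$ pairs $(c,s)$ with $s\in B_i(c)$. Given its parent, a student vertex therefore has entropy $\log b$, and a college vertex has entropy at least $\log(n'b)-\log m$. Add these to the entropy $\log n'$ of the root. The total is at most the logarithm of the number of maps. ∎

*Proof of Theorem 1.* Part 2 follows from Proposition 1. For part 1, choose a set $C'$ of at least $n/\bar q^2$ colleges with the same quotas $(q^0,q^1)$. We build a finite market with these quotas and a common ranking. In such a market, SP-DA lets students pick in the order of the ranking. Every student we add lists exactly one existing college, and her other placeholders are filled with new colleges. The graph joining students to their listed colleges is therefore a tree.

*Step 1: closing a college.* A mixed mode has a pattern $\pi_0$ that uses both terms. Let $u$ be the term of its first alternative, and let $j$ be the first position with term $1-u$. To *half-close* a college $d$, add $q^u$ students with pattern $\pi_0$ whose first alternative is $(d,u)$. To *close* $d$, half-close it, add $q^{1-u}$ students with pattern $\pi_0$ whose $j$-th alternative is $(d,1-u)$, and half-close their other colleges.

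Rank all students of the first kind at the top, followed by all students of the second kind. The former take their first choices. The latter find their first $j-1$ alternatives full and take the $j$-th. Each closed college is thus full before anyone else picks.

*Step 2: a market with a gain.* Start with a college $c$. The students below are ranked in the order introduced, and all their colleges other than $c$ and $d$ are closed.

Suppose first that no pattern has a gap. Take $t$ as in the definition of a mixed mode. Add $q^t$ students who are $t$-flexible at $c$, and then a student $p$ who is $t$-sensitive at $c$. She does not list $(c,1-t)$, so SP-DA leaves her unassigned.

Suppose instead that a pattern $\pi$ has a gap. Among its placeholders with a gap, let $A$ appear first, with term $t$. Let $B$ appear inside this gap. Then $B$ first appears after $(A,t)$, since otherwise $B$ would have a gap that starts earlier. Add $q^t$ students who are $t$-flexible at $c$. Add a student $p$ with pattern $\pi$, where $A=c$ and $B$ is a new college $d$. Finally add $q^0+q^1$ students with pattern $\pi$ and $A=d$. Under SP-DA, $p$ finds $(c,t)$ full and enrolls at $d$, and the last student is unassigned.

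In either case, make the first flexible student at $c$ take $(c,1-t)$, and let everyone else pick in order. Now $p$ takes $(c,t)$, and in the second case all the last $q^0+q^1$ students enroll at $d$. College $c$ satisfies (II) and every other college satisfies (I), so this allocation is stable. It displaces nobody, has gain one, and has a funding loser. In the second case $p$ is an upward transfer.

*Step 3: counting copies.* Let this market have $\sigma$ students and $\kappa$ colleges. Both numbers are bounded in terms of $k$ and $\bar q$. A *copy* is a connected component of the random market that is isomorphic to it in lists, quotas, and each college's ranking of the students who list it.

Apply Lemma 4 with student vertices numbered in the common order, taking $B_i(c)$ to be the $i$-th block of $\lfloor m/\sigma\rfloor$ students in $c$'s ranking. This gives $\Omega(n^{\sigma+\kappa})$ maps that respect the rankings. Only $O(n^{\sigma+\kappa-1})$ maps are not injective.

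The tree has $\sigma+\kappa-1$ edges. So the students in the image of an injective map draw the prescribed lists with probability $\Omega(n^{-(\sigma+\kappa-1)})$. Independently, all other students avoid its colleges with probability at least $(1-\kappa k/n)^m=\Omega(1)$. Each copy arises from at most $\sigma!\,\kappa!$ maps, so the expected number of copies is $\Omega(n)$.

Changing one list changes the number of copies by at most $2k+2$. By McDiarmid's inequality, there are $\Omega(n)$ copies with probability $1-e^{-\Omega(n)}$. They have bounded size and can be found in polynomial time. Use the allocation of Step 2 on each copy and $X$ elsewhere. Stability is determined separately in each component, so the result is stable. ∎

### Proof of Theorem 2

*Part 1.* Consider tuples of distinct students $p,u$ and distinct colleges $c,d_1,\dots,d_k$. Require that $p$ be in the middle third of the rankings of $c$ and $d_1$, and that $u$ be in the bottom third at every $d_j$. By Lemma 4, there are at least $(1-o(1))\,3^{-k-2}m^2n^{k+1}$ such tuples.

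A *supporter* of an alternative at one of these colleges is a student, other than $p$ and $u$, who is in that college's top third, lists that alternative first, and lists no other college of the tuple. Consider the following event.

1. The list of $p$ begins $(c,1),(d_1,1)$. The colleges of $u$, in order of first appearance, are $d_1,\dots,d_k$.
2. The alternative $(d_1,1)$ has exactly $q_{d_1}^1-1$ supporters. Every other $(d_j,t)$, as well as $(c,1)$, has exactly as many supporters as seats. Some supporter of $(c,1)$ is captive at $c$.
3. Nobody else lists $c$ or $d_1$.

Condition 1 has probability at least $n^{-k-2}/6$ and is independent of the others. Conditions 2 and 3 concern $2k+2$ disjoint classes of students: the supporters of $2k+1$ alternatives, and the remaining students who list $c$ or $d_1$. Each student falls into one of these classes with probability $O(1/n)$. The class sizes are therefore within $O(1/n)$ in total variation of independent Poisson variables, uniformly over tuples.

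Each class of supporters has mean $m/(6n)+o(1)$, and the last class has mean at most $2k\lambda$. A supporter of $(c,1)$ is captive with probability $1/(2k-1)$. Conditions 2 and 3 thus have probability at least
$$\frac{1-o(1)}{2k}\;e^{-2k\lambda}\Big(e^{-\lambda/6}(6\lambda\bar q)^{-\bar q}\Big)^{2k+1}.$$

On this event, SP-DA rejects $p$ from $(c,1)$. She and the supporters at $d_1$ exactly fill $d_1$, and they all outrank $u$. The supporters at the other $d_j$ also exclude $u$, so $u$ is unassigned. Nobody applies to $(c,0)$, so $v_c\ge1$. By Lemma 3, the second pass keeps $p$ at $(c,1)$. Then $(d_1,1)$ receives at most $q_{d_1}^1$ applications and rejects nobody, so $u$ is newly assigned.

For a given $u$, the events of different tuples are disjoint. Her list identifies the $d_j$. Student $p$ is the only one who lists $d_1$ but starts elsewhere, and $p$'s list identifies $c$. Summing over tuples and using $m\ge n/\lambda$ gives $\mathbb E\,g(Y^{\rm TP})\ge2e^{-K_1\Lambda}n$ for an absolute $K_1$ and all large $n$. Now apply (1).

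*Part 2.* We give two sequences. Each has a common ranking, so students pick in turn.

First let all quotas be $\bar q$ and let $m=\lceil n/\lambda\rceil$. For large $n$, at most $m/\bar q\le(n-1)/2$ colleges ever have a full alternative. A student enrolls at $c$ only if each college that first appears before $c$ on her list has a full alternative. Given all earlier picks, she therefore enrolls at $c$ with probability at most $\sum_{j\ge0}2^{-j}/n=2/n$. By a union bound over the students who fill them, $k$ given colleges are all full with probability at most
$$\left[\frac{m^{2\bar q}}{(2\bar q)!}\Big(\frac2n\Big)^{2\bar q}\right]^k\le\Big(\frac{em}{\bar qn}\Big)^{2k\bar q}.$$
A student's list is independent of earlier picks, so this also bounds her probability of being unassigned. The gain is at most the number of unassigned students, and $\lambda\bar q\ge4$. Hence
$$\limsup_n\mathbb E\,g^*/n\le\big(e/(\lambda\bar q)\big)^{2k\bar q}\le(\lambda\bar q)^{-k\bar q/2}.$$

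Second, suppose $\lambda\ge10$. Let all quotas be $1$ and let $m=\lambda n$. When $V$ seats are vacant, at least $V/2$ colleges have a vacancy. The next student is then assigned with probability at least
$$1-e^{-kV/(2n)}\ge\tfrac12\min\{1,kV/(2n)\}.$$
After $5n$ students we thus have $V\le2n/k$ with probability $1-o(1)$. From then on, each student multiplies the expected number of vacancies by at most $1-k/(4n)$. The gain is at most the final number of vacancies, so
$$\limsup_n\mathbb E\,g^*/n\le e^{-k(\lambda-5)/4}\le e^{-k\lambda/8}.$$

If $\lambda\ge10$, take the sequence with the smaller bound. If $\lambda<10$, then $k\lambda\le4k\bar q\log(\lambda\bar q)$ and the first sequence suffices. ∎

### Proof of Theorem 3

*Part 1.* Put $\theta=\alpha/(k+\alpha)\ge\alpha/(2k)$ and $j_c=\lceil\theta q_c^1/2\rceil$. Call a list, or the student who holds it, *loyal to $c$* if it begins $(c,1),(c,0)$.

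For a student $p$, let $F_{pc}$ be the event that, if she listed only $(c,1)$, she would be among the first $\min\{j_c,v_c\}$ students on the waitlist of $c$. Here $v_c$ is also computed with that list. Let $b_{pc}$ count the students loyal to $c$ who outrank $p$ at $c$. Both $F_{pc}$ and $b_{pc}$ depend only on the other students' lists.

*Step 1.* If $p$ is among the first $\min\{j_c,v_c\}$ students on the waitlist with her actual list, then $F_{pc}$ holds by Lemma 3. She lists $(c,1)$ with probability at most $k/n$, independently of $F_{pc}$. Hence
$$\frac kn\sum_{p,c}\Pr[F_{pc}]\ge\mathbb E\sum_c\min\{j_c,v_c,w_c\}\ge\frac\theta2\,\mathbb EM.\tag{2}$$

*Step 2.* Fix $p$ and $c$ with $q=q_c^1\ge1$, let $p$ list only $(c,1)$, and drop the subscripts. On $F\cap\{b=i\}$, at least $q-i$ occupants of $(c,1)$ are not loyal, and they all outrank $p$.

Give one of them, $r$, any loyal list. The old matching remains stable in the related market. By the rural hospital theorem, $p$ stays unassigned and $v_c$ is unchanged. By student optimality, $(c,1)$ gains no applicant. So the new profile lies in $F\cap\{b=i+1\}$.

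Given all other lists, $r$ lists $(c,1)$ with probability at most $k/n$ and is loyal with probability $\alpha/n$. Summing over the students $r$ who outrank $p$ gives
$$(i+1)\Pr[F,\,b=i+1]\ge\frac\alpha k\,(q-i)\Pr[F,\,b=i]\qquad(0\le i<q).$$
The binomial distribution with parameters $q$ and $\theta$ satisfies these relations with equality. So $b$, conditional on $F$, stochastically dominates it. A variable in $[0,q]$ with mean $\theta q$ is at least $\theta q/2$ with probability at least $\theta/2$. Thus
$$\Pr[F_{pc},\,b_{pc}\ge j_c]\ge\tfrac\theta2\Pr[F_{pc}].\tag{3}$$
If $q_c^1=0$, then $F_{pc}$ is empty and (3) is trivial.

*Step 3.* Let $\Gamma_p$ be the set of colleges $c$ for which $F_{pc}$ holds and $b_{pc}\ge j_c$. Suppose $p$ lists only funded alternatives at colleges in $\Gamma_p$, starting with $(c,1)$. Each of them would reject her if she listed it alone. By strategy-proofness, SP-DA leaves her unassigned.

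Whenever $p$ is unassigned, the rural hospital theorem shows that the vacancies equal those of the market without her. They are therefore the same as if she listed only $(c,1)$. With that short list the second pass never rejects her, by Lemma 3. With her actual list it runs identically. So she is newly assigned.

Her list is independent of $\Gamma_p$. This therefore happens with probability at least $\beta\,\mathbb E\big[((|\Gamma_p|-k)/n)_+^k\big]$. By (2) and (3), the average of $\mathbb E|\Gamma_p|/n$ over students is at least $\theta^2\,\mathbb EM/(4km)$. Jensen's inequality gives the stated bound, and (1) gives the probability estimate.

*Part 2.* Let $\gamma>0$ be the probability that a list begins with a funded alternative. Take a common ranking, $m=n^2$, $q_c^0=m$ and $q_c^1=q=\lfloor\gamma n/2\rfloor$. By Chernoff bounds, with probability $1-o(1)$ every $(c,1)$ is the first choice of at least $3\gamma n/4$ students and every college is listed by at most $2kn$. Then $M\ge\gamma m/4$ for large $n$.

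No self-funded alternative ever rejects a student. So everyone unassigned under $X$ lists only funded alternatives. If $\beta=0$, it follows that $g^*=0$.

Suppose $\alpha=0$, and fix a small $\varepsilon>0$. Call the first $\lfloor(1/2-\varepsilon)m\rfloor$ students *strong*. With probability $1-o(1)$, every $(c,1)$ is the first choice of between $(1-3\varepsilon)q$ and $q-1$ strong students. On this event, every stable allocation gives all strong students their first choices.

To see this, consider the highest-ranked exception. No alternative is full of students who outrank her. By Lemma 1, she is assigned and desires only the other alternative of her own college. Her list thus begins with both alternatives of one college. This is impossible, since $\alpha=0$ and no pattern is $0$-flexible.

Newly assigned students must therefore take the at most $3\varepsilon qn$ funded seats left by strong students. As $\varepsilon$ is arbitrary, $\mathbb E\,g^*=o(m)$. ∎

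### Proof of Theorem 4

Let $a_c$ be the number of occupants of $(c,1)$ under $X$ who are captive at $c$.

**Lemma 5.** *If $z_c=\min\{q_c^1,v_c,w_c\}$ or $z_c=\min\{q_c^1,h_c\}$, then $\mathbb E\min\{a_c,z_c\}\ge\alpha\,\mathbb Ez_c$.*

*Proof.* Condition on the part of each list that SP-DA reads. This determines $X$ and $z_c$. About an assigned student's list it reveals only the segment ending at her assignment, because lists are independent. If $z_c>0$, then $(c,1)$ is full. Each of its $z_c$ best occupants is captive with conditional probability at least $\alpha$. ∎

**Lemma 6.** *Fix a student $s$ and a property of profiles. Let $\mathcal L$ be a set of initial segments after each of which her list ends with conditional probability at least $\beta$. Let $R$ count the initial segments $\ell\in\mathcal L$ of her actual list for which the property holds when she submits $\ell$. Then the actual profile has the property with probability at least $\beta\,\mathbb ER$.*

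*Proof.* Let $E_\ell$ be the event that the property holds when $s$ submits $\ell$. It is independent of her list $L$. The required probability is at least
$$\sum_{\ell\in\mathcal L}\Pr[L=\ell]\Pr[E_\ell]\ge\beta\sum_{\ell\in\mathcal L}\Pr[L\text{ begins with }\ell]\Pr[E_\ell]=\beta\,\mathbb ER.\qquad∎$$

*Proof of part 1.* Suppose $s$ is among the first $\min\{a_c,v_c\}$ students on the waitlist of $c$. By Lemma 3, cutting her list after $(c,1)$ makes her unassigned under SP-DA and assigned by the two-pass algorithm. Different colleges give different initial segments. Apply Lemma 6 to the property that $s$ is newly assigned, sum over $s$, and use Lemma 5:
$$\mathbb E\,g(Y^{\rm TP})=\mathbb E\,N(Y^{\rm TP})\ge\beta\,\mathbb E\sum_c\min\{a_c,v_c,w_c\}\ge\alpha\beta\,\mathbb EM .$$
The other inequalities follow from Propositions 1 and 2.

In Example 1, $M=1$ always. A gain requires $p$ to be unassigned under $X$, so she must list only $(c,1)$. It also requires $r$ to list $(c,0)$, since otherwise Lemma 1 forces $r$ into the funded seat. Thus $\mathbb E\,g^*=\alpha\beta$. Disjoint copies of the example give arbitrarily large markets. ∎

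*Proof of part 2.* The upper bounds follow from Propositions 1 and 2. For the lower bound, number each student's entries in order. Let $x(s)$ and $z(s)$ be the numbers of the entries containing $X(s)$ and $Y^{\rm P}(s)$. Being unassigned counts as one past the last entry. Put
$$U=\sum_s\big(x(s)-z(s)\big)_+,\qquad U_0=\#\{s:z(s)<x(s)\},\qquad D=\#\{s:z(s)>x(s)\}.$$
Write $N=N(Y^{\rm P})$, and let $N'$ count the students assigned under $X$ but not under $Y^{\rm P}$.

*Step 1: cutting lists.* Suppose $z(s)\le j<x(s)$ and $s$ cuts her list after entry $j$. The pooled run is unchanged, while SP-DA leaves her unassigned. Suppose instead that $z(s)>x(s)$ and she cuts her list after entry $x(s)$. SP-DA is unchanged, while the pooled run, carried out in the same order, rejects all her entries. Lemma 6 gives
$$\mathbb EN\ge\beta\,\mathbb EU,\qquad\mathbb EN'\ge\beta\,\mathbb ED.\tag{4}$$

*Step 2: few students lose their place.* The entries containing the assignments of $c$'s cohort under $X$ respect the limits of $c$. Those of students with $z(s)\ge x(s)$ are submitted in the pooled run. By greedy dominance, $|Y^{\rm P}|\ge|X|-(U_0-N)$. Since $|Y^{\rm P}|-|X|=N-N'$, we get
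$$N'\le U_0\le U.\tag{5}$$

*Step 3: many assignments change.* Put $y_c=\min\{a_c,h_c\}$, and fix $c$ with $y_c>0$. Take $y_c$ waitlisted students and $y_c$ seats as in the definition of $h_c$. Let $P_c$ consist of these students' entries containing $(c,1)$, and let $p$ be the lowest-ranked of these students. Let $Q_c$ consist of the entries containing $X(s)$ for the students $s$ who are at $c$ under $X$ and outrank $p$.

The set $P_c\cup Q_c$ respects the limits of $c$. It has at most $y_c+q_c^1+(q_c^0-y_c)$ entries. At most $y_c+q_c^1-a_c\le q_c^1$ of them are single funded entries, and at most $q_c^0$ are single self-funded entries.

Let $P'_c\subseteq P_c$ and $Q'_c\subseteq Q_c$ be the entries actually submitted in the pooled run. By greedy dominance, $c$ keeps at least $|P'_c|+|Q'_c|$ students ranked weakly above $p$. Those with $z(s)=x(s)$ are kept through entries of $Q'_c$. So $c$ enrolls at least $|P'_c|$ students with $z(s)\ne x(s)$, and
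$$\sum_c|P'_c|\le U_0+D-N'.$$
An entry of a student $s$ in $P_c\setminus P'_c$ has a number strictly between $z(s)$ and $x(s)$. There are at most $U-U_0$ such entries in total. Hence
$$\sum_cy_c\le U+D-N'.\tag{6}$$

By (4) and (5), $\mathbb E[D-N']\le(1/\beta-1)\,\mathbb EU$. Lemma 5, (6) and (4) now give
$$\alpha\,\mathbb EH\le\mathbb E\sum_cy_c\le\frac{\mathbb EU}\beta\le\frac{\mathbb EN}{\beta^2}.\qquad∎$$
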